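\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\Ke}{\mathcal{K}_e^n}
\newcommand{\Ip}{\mathrm{I}_p}
\newcommand{\Mp}{\mathcal{I}_p}

\begin{document}

\title[The Minkowski problem of $p$-affine dual curvature measures]{A short existence proof for the even Minkowski problem of $p$-affine dual curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\in(-\infty,0)\cup(0,1)$, Lin and Wu proved that a nonzero finite even measure on the sphere satisfying the strict subspace concentration inequality is the $p$-affine dual curvature measure of an origin-symmetric convex body. We give a short, self-contained proof. A greedy choice of $n$ supporting slabs encloses a body in a parallelotope whose volume controls both terms of the variational functional. This replaces John's theorem, the spherical partition estimate and the comparison with classical intersection bodies. We also reprove the necessary condition of Lin and Wu for $0<p<1$, without using the convexity of $L_p$ intersection bodies.
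\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks which measures on the unit sphere arise from convex bodies by a given geometric construction. For the cone-volume measure of origin-symmetric bodies, it was solved by B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ13} in terms of the mass carried by subspaces. Conditions of the same kind appear for the dual curvature measures of Huang-Lutwak-Yang-Zhang \cite{HLYZ16}, see \cite{BHP18,BLYZZ19}, and for the affine dual curvature measures of Cai-Leng-Wu-Xi \cite{CLWX25}. More recently, You \cite{You26} treated mixed centro-section measures, and Liu-Lu-Sun \cite{LLS26} gave a general variational principle for logarithmic Minkowski problems.

Lin-Wu \cite{LW26} considered the measures obtained by differentiating the volume of $L_p$ intersection bodies. Throughout, $n\ge2$, $p\in(-\infty,0)\cup(0,1)$, and $\Ke$ is the class of origin-symmetric convex bodies in $\R^n$. The {\it $L_p$ intersection body} $\Ip K$ of $K\in\Ke$ is the star body whose radial function satisfies
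\begin{equation}\label{defI}
\rho_{\Ip K}(x)^p=\frac{1-p}{2}\int_K|x\cdot y|^{-p}\,dy,\qquad x\in\R^n\setminus\{o\}.
\end{equation}
For bounded measurable $g$ on $\Sn$, write $T_{-p}g(u)=\int_{\Sn}|u\cdot v|^{-p}g(v)\,dv$.

\begin{definition}[\cite{LW26}]
The $p$-affine dual curvature measure of $K$ assigns to a Borel set $\eta\subset\Sn$ the mass
\begin{equation}\label{defM}
\Mp(K,\eta)=\frac{1-p}{2|p|}\int_{\boldsymbol\alpha_K^*(\eta)}\rho_K^{n-p}(u)\,T_{-p}\big(\rho_{\Ip K}^{n-p}\big)(u)\,du,
\end{equation}
where $\boldsymbol\alpha_K^*(\eta)$ consists of those $u\in\Sn$ for which $K$ has an outer normal in $\eta$ at $\rho_K(u)u$.
\end{definition}

The {\it strict subspace concentration inequality} for a measure $\mu$ on $\Sn$ with total mass $|\mu|$ is the requirement that
\begin{equation}\label{ssc}
\frac{\mu(\xi\cap\Sn)}{|\mu|}<\frac{\dim\xi}{n}\qquad\text{for all subspaces $\xi$ with }0<\dim\xi<n.
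\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{LW26}.

\begin{theorem}[Lin-Wu]\label{T1}
Let $p\in(-\infty,0)\cup(0,1)$. Every nonzero finite even Borel measure $\mu$ on $\Sn$ that satisfies \eqref{ssc} equals $\Mp(K,\cdot)$ for some $K\in\Ke$.
\end{theorem}

We maximize the same functional as Lin-Wu, following the scheme of \cite{BLYZ13}. The difficulty is to keep a maximizing sequence from degenerating. In \cite{LW26}, the bodies are replaced by their John ellipsoids. The volume term is then estimated by a two-sided comparison of $L_p$ intersection bodies with classical ones, which rests on Brunn's theorem and two moment inequalities of Milman-Pajor. The entropy term is estimated by a variant of \cite[Lemma 4.2]{BLYZZ19}. That lemma, like its predecessor \cite[Lemma 6.2]{BLYZ13}, is proved by partitioning the sphere along the limit of a sequence of orthonormal frames.

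None of these results is needed here. Given one body $K$, we repeatedly choose the direction in which $K$ is thinnest, among those at distance at least $\delta$ from the span of the earlier choices. The $n$ corresponding slabs cut out a parallelotope $P\supset K$. The minimality of the choices bounds the entropy in terms of $V(P)$, see Lemma \ref{Lbox}. The volume term is bounded in terms of $V(P)$ simply because $P$ is a linear image of a cube, see Lemma \ref{LW}. The summation by parts in Lemma \ref{Lbox} comes from \cite{BLYZ13}. The selection is analogous to that of Minkowski's successive minima, and a different greedy selection, also combined with compactness, was used for Brascamp-Lieb constants by Bennett-Carbery-Christ-Tao \cite[Section 5]{BCCT08}.

Lin-Wu also proved the following necessary condition, which plays no role in the proof of Theorem \ref{T1}.

\begin{theorem}[Lin-Wu]\label{T2}
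If $0<p<1$, $K\in\Ke$ and $\xi$ is a subspace with $0<\dim\xi<n$, then
$$\frac{\Mp(K,\xi\cap\Sn)}{\Mp(K,\Sn)}<\frac{\dim\xi}{n-p}.$$
\end{theorem}

Their proof combines the slicing argument of B\"or\"oczky-Henk-Pollehn \cite{BHP18} with Berck's convexity theorem \cite{Berck09}. In the last section we keep the slicing and remove the need for Berck's theorem, by treating each kernel $|x\cdot u|^{-p}$ separately.

\section{Preliminaries}

We write $B^n$ for the unit ball, $V$ for volume, $V_m$ for $m$-dimensional volume, and $du$ for spherical Lebesgue measure. The support and radial functions of $K$ are $h_K(v)=\max_{x\in K}x\cdot v$ and $\rho_K(u)=\max\{r:ru\in K\}$. A star body $L$ has volume $\frac1n\int_{\Sn}\rho_L^n\,du$.

The proof of Theorem \ref{T1} uses two textbook facts about convexity, see \cite{Schneider14}. The first is Blaschke's selection theorem: a uniformly bounded sequence of nonempty compact convex sets has a subsequence whose support functions converge uniformly on $\Sn$ to that of a compact convex set. The second is that, for almost every $u\in\Sn$, a body $K\in\Ke$ has a unique outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$. Thus \eqref{defM} says that
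\begin{equation}\label{push}
\int_{\Sn}f\,d\Mp(K,\cdot)=\frac{1-p}{2|p|}\int_{\Sn}(f\circ\alpha_K)\,\rho_K^{n-p}\,T_{-p}\big(\rho_{\Ip K}^{n-p}\big)\,du,\qquad f\in C(\Sn).
\end{equation}
In polar coordinates, \eqref{defI} becomes
\begin{equation}\label{polar}
\rho_{\Ip K}^p=\frac{1-p}{2(n-p)}\,T_{-p}\big(\rho_K^{n-p}\big)\qquad\text{on }\Sn.
\end{equation}
Since $p<1$, the function $T_{-p}1$ is a finite positive constant. Hence $\rho_{\Ip K}$ lies between two positive constants on $\Sn$, and $\Mp(K,\cdot)$ is finite. This measure is even, because $K=-K$.

\section{Variation formula and affine invariance}

The following formula is from \cite{LW26}, and the derivative of the radial function behind it is from \cite{HLYZ16}. We prove both, using the usual envelope argument for differentiating a minimum.

\begin{lemma}\label{Lvar}
For $K\in\Ke$ and $f\in C(\Sn)$ even, let
$$K_t=\{x\in\R^n:\ x\cdot v\le h_K(v)e^{tf(v)}\text{ for all }v\in\Sn\}.$$
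Then
$$\frac{d}{dt}\Big|_{t=0}V(\Ip K_t)=\operatorname{sgn}(p)\int_{\Sn}f\,d\Mp(K,\cdot).$$
\end{lemma}

\begin{proof}
Note that $K_t\in\Ke$ and $K_0=K$. Fix $u$ for which $v_0=\alpha_K(u)$ is defined, and put $r_t=\rho_{K_t}(u)$. Then $r_t\,u\cdot v\le h_K(v)e^{tf(v)}$ for all $v\in\Sn$, with equality at some $v_t$. Comparing with the case $t=0$, at $v_t$ and at $v_0$, gives
$$tf(v_t)\le\log r_t-\log r_0\le tf(v_0).$$
So $r_t\to r_0$ as $t\to0$. Every limit point $v$ of $v_t$ therefore satisfies $r_0u\cdot v=h_K(v)$, which forces $v_t\to v_0$. Hence the quotients $(\log r_t-\log r_0)/t$ tend to $f(\alpha_K(u))$, and they are bounded by $\max|f|$. By \eqref{polar} and dominated convergence,
$$\frac{d}{dt}\Big|_{t=0}\rho_{\Ip K_t}^p=\frac{1-p}{2}\,T_{-p}\big((f\circ\alpha_K)\rho_K^{n-p}\big),$$
again with difference quotients bounded uniformly on $\Sn$ for $0<|t|\le1$. We may thus differentiate $V(\Ip K_t)=\frac1n\int_{\Sn}(\rho_{\Ip K_t}^p)^{n/p}du$ under the integral sign at $t=0$, and obtain
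$$\frac{1-p}{2p}\int_{\Sn}\rho_{\Ip K}^{n-p}\;T_{-p}\big((f\circ\alpha_K)\rho_K^{n-p}\big)\,du.$$
Fubini's theorem and \eqref{push} finish the proof.
\end{proof}

For either sign of $p$, the functional
$$W(K)=V(\Ip K)^{\frac{p}{n-p}},\qquad K\in\Ke,$$
behaves like volume. Its $\operatorname{SL}(n)$ invariance already appears in \cite{LW26}.

\begin{lemma}\label{LW}
The functional $W$ is continuous and increasing under inclusion, and $W(\varphi K)=|\det\varphi|\,W(K)$ for $\varphi\in\operatorname{GL}(n)$. In particular, there is $c_{n,p}>0$ such that $W(P)=c_{n,p}V(P)$ for all origin-symmetric parallelotopes $P$.
\end{lemma}

\begin{proof}
By \eqref{defI}, $\rho_{\Ip K}^p$ increases with $K$. So does $W$, since the exponents $n/p$ and $p/(n-p)$ have the same sign. A change of variables in \eqref{defI} gives $\Ip(\varphi K)=|\det\varphi|^{1/p}\varphi^{-\mathrm t}\,\Ip K$, and this body has volume $|\det\varphi|^{(n-p)/p}V(\Ip K)$. If $K_j\to K$ in $\Ke$ and $\lambda>1$, then $\lambda^{-1}K\subset K_j\subset\lambda K$ for large $j$, so $\lambda^{-n}\le W(K_j)/W(K)\le\lambda^n$. This proves continuity. Finally, every $P$ is a linear image of $[-1,1]^n$.
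\end{proof}

\section{Solution of the affine Minkowski problem via parallelotopes}

\begin{lemma}\label{Lbox}
Let $\mu$ be a nonzero finite Borel measure on $\Sn$ satisfying \eqref{ssc}. There is $\delta\in(0,1)$ such that every $K\in\Ke$ with $\min_{\Sn}h_K=1$ lies in an origin-symmetric parallelotope $P$ with
$$\frac{n}{|\mu|}\int_{\Sn}\log h_K\,d\mu\ \ge\ (1+\delta)\log\big((\delta/2)^n\,V(P)\big).$$
\end{lemma}

\begin{proof}
We may assume $|\mu|=n$. Put $A(\xi,\delta)=\{v\in\Sn:\operatorname{dist}(v,\xi)\ge\delta\}$. There is $\delta\in(0,1)$ such that
\begin{equation}\label{unif}
\mu(A(\xi,\delta))\ge(1+\delta)(n-\dim\xi)\qquad\text{whenever }0<\dim\xi<n.
\end{equation}
Otherwise \eqref{unif} fails for pairs $(\xi_j,\delta_j)$ with $\delta_j\to0$, and along a subsequence the $\xi_j$ have a common dimension $k$ and converge to a $k$-dimensional subspace $\xi$. Each $v\in\Sn\setminus\xi$ lies in $A(\xi_j,\delta_j)$ for large $j$. Fatou's lemma gives $\mu(\Sn\setminus\xi)\le n-k$, contrary to \eqref{ssc}.

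Now, for $k=0,\dots,n-1$ in turn, let $v_{k+1}$ minimize $h_K$ on the nonempty compact set
$$A_k=A(\operatorname{span}\{v_1,\dots,v_k\},\delta),\qquad A_0=\Sn,$$
and put $a_{k+1}=\log h_K(v_{k+1})$. Each $v_k$ has distance at least $\delta$ from the span of its predecessors, so $|\det(v_1,\dots,v_n)|\ge\delta^n$. The parallelotope
$$P=\{x\in\R^n:\ |x\cdot v_k|\le h_K(v_k),\ k=1,\dots,n\}$$
therefore has volume at most $(2/\delta)^ne^{a_1+\dots+a_n}$, and it contains $K$.

The sets $A_k$ decrease, so $0=a_1\le\dots\le a_n$. Moreover,
$$\log h_K(v)\ge\sum_{k=1}^{n-1}(a_{k+1}-a_k)\mathbf 1_{A_k}(v),\qquad v\in\Sn.$$
Indeed, if $A_m$ is the last set containing $v$, the sum equals $a_{m+1}=\min_{A_m}\log h_K$. Integrating and using \eqref{unif}, we get
$$\int_{\Sn}\log h_K\,d\mu\ge(1+\delta)\sum_{k=1}^{n-1}(n-k)(a_{k+1}-a_k)=(1+\delta)(a_1+\dots+a_n).$$
Together with the bound on $V(P)$, this proves the lemma.
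\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{LW}, the functional
$$\Phi(K)=\log W(K)-\frac{n}{|\mu|}\int_{\Sn}\log h_K\,d\mu$$
is continuous on $\Ke$ and invariant under dilations. If $\min h_K=1$ and $P\supset K$ is given by Lemma \ref{Lbox}, then $W(K)\le W(P)=c_{n,p}V(P)$. Hence
\begin{equation}\label{coer}
\Phi(K)\le C-\delta\log V(P)\le C-\delta\log V(K),
\end{equation}
where $C$ does not depend on $K$.

Take a maximizing sequence $L_j\in\Ke$ for $\Phi$ with $\min h_{L_j}=1$. Then $B^n\subset L_j$, and $V(L_j)$ is bounded by \eqref{coer}. For each nonzero $x\in L_j$, the body $L_j$ contains the cone with apex $x$ and base $B^n\cap x^\perp$, whose volume is a fixed multiple of $|x|$. So the $L_j$ are uniformly bounded, and a subsequence converges to an origin-symmetric body $K\supset B^n$, which maximizes $\Phi$. Since $V(\Ip K)$ is homogeneous of degree $n(n-p)/p\ne0$, we may dilate $K$ so that
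\begin{equation}\label{norm}
\frac{|p|}{(n-p)V(\Ip K)}=\frac{n}{|\mu|}.
\end{equation}

Let $f\in C(\Sn)$ be even, and let $K_t$ be as in Lemma \ref{Lvar}. From $\Phi(K_t)\le\Phi(K)$ and $h_{K_t}\le h_Ke^{tf}$ we obtain
$$\log W(K_t)-\log W(K)\le t\,\frac{n}{|\mu|}\int_{\Sn}f\,d\mu\qquad\text{for all }t\in\R.$$
Equality holds at $t=0$, so the two sides have the same derivative there. By Lemma \ref{Lvar} and \eqref{norm}, this means that
$$\int_{\Sn}f\,d\Mp(K,\cdot)=\int_{\Sn}f\,d\mu.$$
Both measures are even, and so they coincide.
\end{proof}

\section{The necessary subspace concentration bound}

Fix a subspace $\xi$ of dimension $k$, $0<k<n$, and write $M(y)=M\cap(y+\xi^\perp)$ for $y\in\xi$. We use Brunn's theorem (see \cite{Schneider14}) in the form
\begin{equation}\label{brunn}
V_{n-k}(M(sy))\ge V_{n-k}(M(y)),\qquad M\in\Ke,\ y\in\xi,\ 0<s<1,
\end{equation}
and apply it to level sets, as in Anderson \cite{Anderson55}.

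\begin{proof}[Proof of Theorem \ref{T2}]
Let $L$ be the orthogonal projection of $K$ onto $\xi$, and $\partial L$ its boundary in $\xi$. A boundary point of $K$ has an outer unit normal in $\xi$ exactly when it projects into $\partial L$. By \eqref{defM} and polar coordinates, the ratio to be estimated is therefore $\int_Dw\,dx\big/\int_Kw\,dx$, where
$$D=\bigcup_{y\in\partial L,\ 0<s\le1}s\,K(y),\qquad w(x)=\int_{\Sn}|x\cdot u|^{-p}\rho_{\Ip K}^{n-p}(u)\,du.$$
The function $w$ is homogeneous of degree $-p$ and bounded on $\Sn$. For $y\in L\setminus\{o\}$, let $G(y)<\infty$ and $G_u(y)$ be the integrals of $w$ and of $|x\cdot u|^{-p}$ over $K(y)$, with respect to $(n-k)$-dimensional measure.

We claim that $G(sy)>G(y)$ for $y\in\partial L$ and $0<s<1$. For $r>0$, the set $\{x\in K:|x\cdot u|^{-p}\ge r\}$ is the intersection of $K$ with a symmetric slab, and so belongs to $\Ke$. Applying \eqref{brunn} to it and integrating in $r$ gives $G_u(sy)\ge G_u(y)$ for every $u$. For $u=y/|y|$, we have
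$$G_u(sy)=s^{-p}|y|^{-p}V_{n-k}(K(sy))>|y|^{-p}V_{n-k}(K(y))=G_u(y),$$
by \eqref{brunn} and $V_{n-k}(K(sy))>0$. Both $G_u(sy)$ and $G_u(y)$ are continuous in $u$ near $y/|y|$, so the inequality stays strict on an open set of directions. Integration against $\rho_{\Ip K}^{n-p}(u)\,du$ proves the claim.

The section of $D$ over $sy$ is $sK(y)$, on which $w$ has integral $s^{n-k-p}G(y)$. For $\theta\in\Sn\cap\xi$ put $y_\theta=\rho_L(\theta)\theta$, and let $J=\int_{\Sn\cap\xi}\rho_L(\theta)^kG(y_\theta)\,d\theta$, where $d\theta$ is counting measure if $k=1$. Fubini's theorem and polar coordinates in $\xi$ give
\begin{align*}
\int_Dw\,dx&=J\int_0^1s^{n-k-p}s^{k-1}\,ds=\frac{J}{n-p},\\
\int_Kw\,dx&=\int_{\Sn\cap\xi}\rho_L(\theta)^k\int_0^1G(sy_\theta)s^{k-1}\,ds\,d\theta>\frac Jk.
\end{align*}
Thus $(n-p)\int_Dw\,dx<k\int_Kw\,dx$, as required.
\end{proof}

\end{document}
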